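\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathsf{C}}
\newcommand{\Stoch}{\mathsf{Stoch}}
\newcommand{\TopStoch}{\mathsf{TopStoch}}
\newcommand{\TychStoch}{\mathsf{TychStoch}}
\newcommand{\SetMulti}{\mathsf{SetMulti}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cop}{\mathrm{copy}}
\newcommand{\samp}{\mathsf{samp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\non}{\mathrm{non}(\mathcal{N})}
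\newcommand{\cont}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}

\title{Idempotent splitting beyond standard Borel spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fritz, Gonda, Lorenzin, Perrone and Stein proved that idempotent Markov kernels on standard Borel spaces split. They left open whether this remains true for arbitrary measurable spaces, and for continuous kernels on Tychonoff spaces.

We settle both problems. Splitting holds on every countably generated space and on the Baire $\sigma$-algebra of every compact Hausdorff space, hence on all products of standard Borel spaces. It fails in general. The least number of generators of a counterexample is $\aleph_1$, and the least number of points is the least size of a non-null set of reals. Continuous idempotents split on Tychonoff spaces, and even on regular spaces, but not on all Hausdorff spaces. We also strengthen the categorical splitting criterion by removing positivity and weakening observational representability.
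\end{abstract}

\tableofcontents

\section{Introduction}

A Markov kernel $e\colon X\to X$ is \emph{idempotent} if $ee=e$. Such kernels describe conditional expectations and long-run averages of Markov chains. A \emph{splitting} of $e$ consists of a space $T$ and kernels $\iota\colon T\to X$ and $\pi\colon X\to T$ with
\[
\iota\pi=e,\qquad \pi\iota=\id_T .
\]
One may think of $T$ as the space of pure equilibria of $e$. The kernel $\pi$ chooses an equilibrium and $\iota$ samples from it.

Fritz, Gonda, Lorenzin, Perrone and Stein proved that every idempotent kernel on a standard Borel space splits across a standard Borel space \cite[Corollary~4.5.5]{FGLPS}. This refines a decomposition theorem of Blackwell \cite{Blackwell}. Versions for kernels modulo almost sure equality \cite[Theorem~3.14]{EP} and for partial kernels \cite[Example~4.18]{Shah} have since been obtained, again on standard Borel spaces. The purpose of this paper is to determine how far the splitting theorem extends.

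\paragraph{Measurable kernels.}
Let $\Stoch$ be the category of all measurable spaces and Markov kernels. Whether its idempotents split is left open in \cite[Remark~4.5.9]{FGLPS}. Blackwell's measurable partition already fails to exist for the identity on $\{0,1\}^{\omega_1}$, but this does not decide the question, since identities split.

We write $\non$ for the least cardinality of a set of reals that is not Lebesgue null. Thus $\aleph_1\le\non\le\cont$, where $\cont=2^{\aleph_0}$. All our results are theorems of ZFC.

\begin{maintheorem}\label{A}
Every idempotent Markov kernel on a measurable space $X$ splits in $\Stoch$ if one of the following holds:
\begin{enumerate}
\item $\Sigma_X$ is countably generated.
\item $X$ has fewer than $\non$ points.
\item $X$ is a compact Hausdorff space with its Baire $\sigma$-algebra. This includes arbitrary products of standard Borel spaces.
\end{enumerate}
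On the other hand, there is an idempotent that does not split, on a space with $\non$ points whose $\sigma$-algebra has $\aleph_1$ generators.
\end{maintheorem}

Hence the bounds in (i) and (ii) are both optimal. The proof rests on a necessary and sufficient condition for splitting in terms of ergodic measures. For countably generated spaces, the analysis of a kernel through such measures is classical \cite{Blackwell,Dynkin,Preston}, and (i) is an adaptation of those arguments. The main new points are (iii) and the counterexample. The spaces in (iii) are the \emph{Baire measurable spaces}, which Fritz and Lorenzin propose as a setting for categorical probability with uncountable products \cite{FL}. No continuity is assumed of the kernel.

\paragraph{Continuous kernels.}
Let $\TopStoch$ be the category of topological spaces and continuous $\tau$-smooth Markov kernels, and $\TychStoch$ its full subcategory of Tychonoff spaces. Continuous idempotents on compact Hausdorff spaces are known to split; see \cite{Hamana} and \cite[Corollary~4.5.10]{FGLPS}. The Tychonoff case is \cite[Question~4.5.11]{FGLPS}.

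\begin{maintheorem}\label{B}
Every idempotent in $\TychStoch$ splits. In $\TopStoch$, every idempotent on a regular space splits, but there is an idempotent on a Hausdorff space that does not.
\end{maintheorem}

\paragraph{The categorical criterion.}
The standard Borel theorem was derived from an abstract one: balanced idempotents split in a Markov category that is positive, observationally representable and satisfies the equalizer principle \cite[Theorem~4.5.3]{FGLPS}. We drop the first hypothesis and weaken the second.

\begin{maintheorem}\label{Cthm}
In an a.s.-compatibly representable Markov category satisfying the equalizer principle, every balanced idempotent splits.
\end{maintheorem}

We also show that the statement becomes false if any one of balancedness, a.s.-compatibility and the equalizer principle is omitted.

\subsection*{Outline}

Section~\ref{sec:cat} proves Theorem~\ref{Cthm} and applies it to $\TychStoch$. Section~\ref{sec:pos} characterizes the split idempotents of $\Stoch$ and proves the positive part of Theorem~\ref{A}. Section~\ref{sec:neg} constructs the measurable counterexamples. Section~\ref{sec:top} completes the proof of Theorem~\ref{B}.

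\section{Idempotent splitting in Markov categories}\label{sec:cat}

The goal of this section is to obtain a splitting from a single equalizer. We use the language of Markov categories \cite{Fritz}.

\subsection{The splitting criterion}

Let $\C$ be a Markov category and $\C_{\det}$ its subcategory of deterministic morphisms. We recall the notions that we need from \cite{FGLPS,FGPR}.
\begin{itemize}
\item Almost sure equality $f=_p g$ means $(f\otimes\id)\,\cop\,p=(g\otimes\id)\,\cop\,p$. For deterministic $p$, it is equivalent to $fp=gp$.
\item An idempotent $e$ is \textbf{balanced} if $(e\otimes\id)\,\cop\,e=(e\otimes e)\,\cop\,e$. By \cite[Proposition~4.1.8]{FGLPS}, this is equivalent in every Markov category to
\begin{equation}\label{eq:bal}
(e\otimes\id)\,\cop\,e\;=_e\;(e\otimes e)\,\cop .
\end{equation}
\item $\C$ is \textbf{representable} if every $X$ has a morphism $\samp\colon PX\to X$ such that each $f\colon A\to X$ equals $\samp\,f^\sharp$ for a unique deterministic $f^\sharp\colon A\to PX$. Then $(fd)^\sharp=f^\sharp d$ for deterministic $d$. It is \textbf{a.s.-compatibly representable} if in addition $f=_pg$ implies $f^\sharp=_pg^\sharp$.
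\item $\C$ satisfies the \textbf{equalizer principle} if $\C_{\det}$ has equalizers and, for deterministic $f$ and $g$, every $p$ with $f=_pg$ factors uniquely across their equalizer.
\end{itemize}
Observational representability implies a.s.-compatible representability \cite[Proposition~A.3.4]{FGLPS}, so Theorem~\ref{Cthm} contains the earlier criterion.

\begin{proof}[Proof of Theorem~\ref{Cthm}]
Let $e\colon X\to X$ be a balanced idempotent. Put $p=(e\otimes\id)\,\cop\,e$, and let $\pr_1,\pr_2\colon X\otimes X\to X$ be the projections. Expanding \eqref{eq:bal} and using coassociativity and cocommutativity of copying gives exactly
\[
e\,\pr_1=_p e\,\pr_2 .
\]
In sampling notation, both sides draw $y$ from $e(x)$ and $z$ from $e(y)$ and return $(w,z,y)$, where $w$ is drawn from $e(z)$ on the left and from $e(y)$ on the right. The projections are deterministic, so a.s.-compatibility yields $e^\sharp\pr_1=_pe^\sharp\pr_2$. Discarding the output $z$ leaves
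\begin{equation}\label{eq:conserved}
(e^\sharp e\otimes\id)\,\cop\,e=(e^\sharp\otimes\id)\,\cop\,e .
\end{equation}
This is the conclusion of \cite[Lemma~4.5.1]{FGLPS}, now obtained without observationality.

Define $q=e^\sharp e\colon X\to PX$ and $r=e^\sharp\,\samp\colon PX\to PX$. Since $e^\sharp$ is deterministic and $re^\sharp=e^\sharp e$, Equation~\eqref{eq:conserved} gives
\[
(r\otimes\id)\,\cop\,q=(e^\sharp e\otimes e^\sharp)\,\cop\,e=(e^\sharp\otimes e^\sharp)\,\cop\,e=\cop\,q .
\]
Thus $r=_q\id_{PX}$, and therefore $r^\sharp=_q\id_{PX}^\sharp$. Let $j\colon T\to PX$ be the equalizer of $r^\sharp$ and $\id_{PX}^\sharp$ in $\C_{\det}$. The equalizer principle provides $\pi\colon X\to T$ with $j\pi=q$. With $\iota=\samp\,j$, we have
\[
\iota\pi=\samp\,e^\sharp e=ee=e .
\]

Composing $r^\sharp j=\id^\sharp_{PX}j$ with $\samp$ gives $rj=j$, that is, $e^\sharp\iota=j$. Composing with $\samp$ again gives $e\iota=\iota$. Hence
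\[
j\pi\iota=e^\sharp e\iota=e^\sharp\iota=j .
\]
As $j$ is deterministic, we have $r^\sharp=_j\id_{PX}^\sharp$, so $j$ factors across itself in only one way. Therefore $\pi\iota=\id_T$.
\end{proof}

\subsection{Applications and limits of the criterion}

\begin{corollary}\label{cor:tych}
Every idempotent in $\TychStoch$ splits. Every balanced idempotent in the category $\SetMulti$ of sets and multivalued functions splits.
\end{corollary}

\begin{proof}
Each of these categories is the Kleisli category of a monad on its deterministic subcategory, hence representable. Both have supports and satisfy the equalizer principle \cite[Section~A.1 and Remark~3.5.2]{FGLPS}. In particular, for every $p$ there is a deterministic morphism $s$, its support inclusion, such that $f=_pg$ is equivalent to $fs=gs$ \cite[Lemma~3.1.8]{FGLPS}. But $fs=gs$ implies $f^\sharp s=g^\sharp s$, which proves a.s.-compatibility. Now apply Theorem~\ref{Cthm}, together with the fact that all idempotents in $\TychStoch$ are balanced \cite[Corollary~4.2.4]{FGLPS}.
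\end{proof}

In $\TychStoch$, the splitting object is a closed subspace of $PX$. For instance, an idempotent Feller kernel on a Polish space splits by Feller kernels across a Polish space. The category $\SetMulti$ is not observationally representable \cite[Example~A.3.7]{FGLPS}, so our hypotheses are strictly weaker than the earlier ones.

Balancedness is needed in Theorem~\ref{Cthm}, since $\SetMulti$ has idempotents that do not split \cite[Example~4.3.2]{FGLPS}. The equalizer principle is needed by Corollary~\ref{cor:eq} below. The next example shows that a.s.-compatibility is needed. Its semiring was used in \cite{FGPR} to separate the two notions of representability.

\begin{example}
Let $R=\{0<\varepsilon<1\}$, with maximum as addition and minimum as multiplication. Consider the Markov category of sets and finitely supported $R$-valued stochastic matrices. As $R$ has no zero divisors, its deterministic morphisms are the functions, so it is representable. For functions $f$ and $g$, the relation $f=_pg$ says that $f(x)=g(x)$ whenever some $p(x|a)$ is non-zero. This gives the equalizer principle.

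On a two-element set, let $e(y|x)$ be $1$ if $x=y$ and $\varepsilon$ otherwise. This is an idempotent. It is balanced, because both sides of the defining equation take the value $1$ if the input and both outputs coincide, and $\varepsilon$ otherwise. It has exactly three invariant states, namely $(1,\varepsilon)$, $(\varepsilon,1)$ and $(1,1)$. A splitting would put these in bijection with the states of a set $T$. But an $n$-element set has $3^n-2^n\neq3$ states, and an infinite set has infinitely many.
\end{example}

\section{Splitting of measurable idempotents}\label{sec:pos}

We now turn to $\Stoch$. We first reduce splitting to the existence of enough ergodic measures, and then construct such measures in the three cases of Theorem~\ref{A}.

For a kernel $k$, we write $k_x$ for the measure $k(\,\cdot\,|x)$. The set $PX$ of probability measures on $X$ carries the $\sigma$-algebra generated by the maps $\mu\mapsto\mu(A)$. Every measurable $D\subseteq PX$ is \emph{countably determined}: whether $\mu\in D$ depends only on the values of $\mu$ on a fixed countable family of sets.

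A subset $Y$ of a probability space $(\Omega,m)$ is \emph{thick} if it meets every measurable set of positive measure. In this case, $B\cap Y\mapsto m(B)$ is a well-defined probability measure on the trace $\sigma$-algebra of $Y$. Bounded measurable functions on $\Omega$ have the same integrals as their restrictions to $Y$.

\subsection{Ergodic measures}

Fix an idempotent kernel $e$ on $X$. Write $Ef(x)=\int f\,de_x$ for bounded measurable $f$, so that $E^2=E$. As in the previous section, we use the kernel $q\colon X\to PX$ given by
\[
q(D|x)=e_x\bigl(\{y: e_y\in D\}\bigr).
\]

\begin{definition}
A measure $\mu\in PX$ is \textbf{ergodic at} $A\in\Sigma_X$ if $e_y(A)=\mu(A)$ for $\mu$-almost all $y$. For a sub-$\sigma$-algebra $\mathcal A$, let $R_{\mathcal A}$ be the set of measures that are ergodic at every $A\in\mathcal A$. The elements of $T=R_{\Sigma_X}$ are called \textbf{ergodic}.
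\end{definition}

The exceptional null set may depend on $A$. We equip $T$ with the trace $\sigma$-algebra, without assuming that it is measurable in $PX$.

\begin{lemma}\label{lem:erg}\hfill
\begin{enumerate}
\item\label{it:count} If $\mathcal A$ is countably generated, then $R_{\mathcal A}$ is measurable and $q(R_{\mathcal A}|x)=1$ for all $x$.
\item\label{it:dirac} If $\mu$ is ergodic, then $e\mu=\mu$, and $\mu(\{y:e_y\in D\})=1_D(\mu)$ for all measurable $D\subseteq PX$.
\item\label{it:iota} If $e=\iota\pi$ is a splitting across a space $S$, then $\iota_s$ is ergodic for every $s\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:count} The sets at which a given measure is ergodic form a Dynkin system. Ergodicity on $\mathcal A$ can therefore be tested on a countable generating algebra, and it suffices to treat one set $A$. Put $h=E1_A$. Then $\mu$ is ergodic at $A$ if and only if $\int(h-\mu(A))^2\,d\mu=0$. Expanding the square shows that this is a measurable condition on $\mu$. Since $Eh=h$, the value of the integral at $\mu=e_y$ is
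\[
v(y)=E(h^2)(y)-h(y)^2\ge0 .
\]
From $E^2=E$ we get $Ev=0$. Hence $v$ vanishes $e_x$-almost everywhere for every $x$.

\ref{it:dirac} The first claim follows by integrating the definition. The second holds because $D$ is countably determined.

\ref{it:iota} For $B\in\Sigma_S$, we have $\int\pi_y(B)\,\iota_s(dy)=1_B(s)\in\{0,1\}$. So $\pi_y(B)=1_B(s)$ for $\iota_s$-almost all $y$. By approximation with simple functions, every bounded measurable $g$ satisfies $\int g\,d\pi_y=g(s)$ for $\iota_s$-almost all $y$. For $g=\iota(A|\,\cdot\,)$, this reads $e_y(A)=\iota_s(A)$.
\end{proof}

\begin{theorem}\label{thm:crit}
For an idempotent $e$ in $\Stoch$, the following are equivalent:
\begin{enumerate}
\item\label{c1} $e$ splits.
\item\label{c2} For every $x$, there is a probability measure $m$ on $T$ with $e_x=\int_T\mu\;m(d\mu)$.
\item\label{c3} Whenever $e_x(A)>0$ for some $x$, there is an ergodic $\mu$ with $\mu(A)>0$.
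\item\label{c4} $T$ is thick for every $q_x$.
\end{enumerate}
In this case, $e$ splits across $T$.
\end{theorem}

\begin{proof}
Given a splitting, $s\mapsto\iota_s$ is a measurable map into $T$ by Lemma~\ref{lem:erg}\ref{it:iota}. The image of $\pi_x$ under this map is a measure as in \ref{c2}. Clearly \ref{c2} implies \ref{c3}.

Assume \ref{c3}, and let $D\subseteq PX$ be measurable and disjoint from $T$. By Lemma~\ref{lem:erg}\ref{it:dirac}, the set $\{y:e_y\in D\}$ is null for every ergodic measure. It is then null for every $e_x$, which means $q_x(D)=0$. This proves \ref{c4}.

Assume \ref{c4}. Then $\pi(D\cap T|x)=q(D|x)$ defines a kernel $X\to T$. Define $\iota\colon T\to X$ by $\iota_\mu=\mu$. We have
\[
(\iota\pi)(A|x)=\int_{PX}\mu(A)\,q_x(d\mu)=\int_X e_y(A)\,e_x(dy)=e_x(A).
\]
For $\mu\in T$, Lemma~\ref{lem:erg}\ref{it:dirac} gives
\[
(\pi\iota)(D\cap T|\mu)=(e\mu)\bigl(\{y:e_y\in D\}\bigr)=1_D(\mu).\qedhere
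\]
\end{proof}

\begin{corollary}\label{cor:small}
If $\Sigma_X$ is countably generated, then $e$ splits across a countably generated space. If $|X|<\non$, then $e$ splits.
\end{corollary}

\begin{proof}
In the first case, $q_x(T)=1$ by Lemma~\ref{lem:erg}\ref{it:count}, and $PX$ is countably generated.

In the second case we verify Theorem~\ref{thm:crit}\ref{c3}. Suppose $e_x(A)>0$. Then $B_0=\{y:e_y(A)>0\}$ has positive $e_x$-measure. If $e_x$ were atomless on $B_0$, some measurable map $B_0\to[0,1]$ would carry its normalized restriction to Lebesgue measure. The range would be a non-null set with fewer than $\non$ points, which is impossible. So $B_0$ contains an atom $B$ of $e_x$. Define
\[
\mu(C)=\frac1{e_x(B)}\int_B e_y(C)\,e_x(dy).
\]
Then $\mu(A)>0$. Measurable functions are almost everywhere constant on an atom, so for each $C$ we have $e_y(C)=\mu(C)$ for almost all $y\in B$.

Given $C$, put $C'=\{z:e_z(C)=\mu(C)\}$. By Lemma~\ref{lem:erg}\ref{it:count}, we can choose $y\in B$ such that $e_y$ is ergodic at $C$ and agrees with $\mu$ on both $C$ and $C'$. Then $\mu(C')=e_y(C')=1$. Hence $\mu$ is ergodic.
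\end{proof}

\subsection{Baire measurable spaces}

The Baire $\sigma$-algebra of a compact Hausdorff space $X$ is generated by the set $C(X)$ of continuous real functions. For a measurable kernel, the sets $R_{\mathcal A}$ need not be closed, so we cannot intersect them by compactness. Instead we choose closed subsets of them, one at a time.

\begin{theorem}\label{thm:baire}
Every idempotent Markov kernel on a compact Hausdorff space with its Baire $\sigma$-algebra splits in $\Stoch$.
\end{theorem}

\begin{proof}
By the Riesz representation theorem, $PX$ is compact Hausdorff in the topology induced by the maps $\mu\mapsto\mu(f)=\int f\,d\mu$ for $f\in C(X)$. These maps generate the $\sigma$-algebra of $PX$ by the monotone class theorem. By the Stone--Weierstrass theorem, this $\sigma$-algebra is thus the Baire $\sigma$-algebra of $PX$. In particular, every probability measure on $PX$ is inner regular with respect to closed measurable sets.

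Call a countable set $F\subseteq C(X)$ \emph{stable} if it contains $1$, is closed under products, and $Ef$ is $\sigma(F)$-measurable for all $f\in F$. Each Baire function is measurable with respect to countably many continuous functions. Closing off in countably many steps, we see that every Baire set belongs to $\sigma(F)$ for some stable $F$.

For stable $F$, write $R_F=R_{\sigma(F)}$ and consider the closed measurable sets
\[
Z_F(\mu)=\{\nu\in PX:\nu(f)=\mu(f)\text{ for all }f\in F\}.
\]
By the monotone class theorem, $E$ preserves the bounded $\sigma(F)$-measurable functions, and all elements of $Z_F(\mu)$ agree on $\sigma(F)$. Consequently,
\begin{equation}\label{eq:Z}
\mu\in R_F\quad\Longrightarrow\quad Z_F(\mu)\subseteq R_F .
\end{equation}

\emph{Claim.} For every $\mu\in PX$ and every stable $G$, there is $\nu\in R_G$ that lies in $Z_F(\mu)$ for all stable $F$ with $\mu\in R_F$.

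To prove this, consider the measure $m=q\mu$ on $PX$. Let $F$ be stable with $\mu\in R_F$. Then $e\mu$ and $\mu$ agree on $\sigma(F)$. The set
\[
\{y:e_y\in Z_F(\mu)\}=\{y:Ef(y)=\mu(f)\text{ for all }f\in F\}
\]
belongs to $\sigma(F)$ and has $\mu$-measure one. It therefore has $e\mu$-measure one, which means $m(Z_F(\mu))=1$. Moreover $m(R_G)=1$ by Lemma~\ref{lem:erg}\ref{it:count}, so $R_G$ contains a closed measurable set $K$ with $m(K)>0$. This $K$ meets every finite intersection of the sets $Z_F(\mu)$ under consideration. By compactness it meets their whole intersection, which proves the claim.

We now verify Theorem~\ref{thm:crit}\ref{c3}. Suppose $e_x(A)>0$. Enumerate the stable sets as $(F_\xi)_{\xi<\kappa}$ with $A\in\sigma(F_0)$. We recursively choose $\mu_\xi\in R_{F_\xi}$ such that
\[
\mu_\xi\in Z_\eta:=Z_{F_\eta}(\mu_\eta)\qquad\text{for all }\eta\le\xi .
\]
Since $\int e_y(A)\,e_x(dy)>0$, Lemma~\ref{lem:erg}\ref{it:count} lets us start with some $\mu_0=e_y\in R_{F_0}$ satisfying $\mu_0(A)>0$.

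At a stage $\xi>0$, any finitely many of the sets $Z_\eta$ with $\eta<\xi$ have a common point, namely the measure with the largest of their indices. By compactness there is $\mu\in\bigcap_{\eta<\xi}Z_\eta$. For $\eta<\xi$, we have $Z_{F_\eta}(\mu)=Z_\eta$, and $\mu\in R_{F_\eta}$ by \eqref{eq:Z}. The claim with $G=F_\xi$ now provides $\mu_\xi$.

Compactness finally gives a measure in $\bigcap_{\xi<\kappa}Z_\xi$. It is ergodic by \eqref{eq:Z}, and it assigns the value $\mu_0(A)>0$ to $A$.
\end{proof}

Every standard Borel space is Borel isomorphic to a compact metrizable space. On a product of compact metrizable spaces, the product $\sigma$-algebra is the Baire $\sigma$-algebra, again by Stone--Weierstrass. This completes the positive part of Theorem~\ref{A}.

In contrast to the standard Borel case, the splitting object may lie outside the class of spaces that we started from.

\begin{proposition}
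There is an idempotent measurable map on a Baire measurable space that does not split across any Baire measurable space in $\Stoch$.
\end{proposition}

\begin{proof}
Choose $D\subseteq2^\N$ of size $\aleph_1$, and Borel sets $G_i\subseteq2^\N$ for $i\in D$ whose Borel ranks are unbounded in $\omega_1$. Put $M=2^\N\times2^\N$ and $F_i=\{i\}\times G_i$. Let $X=M\times(D\cup\{\infty\})$, where the second factor is the one-point compactification of the discrete set $D$. The Baire $\sigma$-algebra of $X$ is generated by the projection to $M$ and the sets $M\times\{i\}$ for $i\in D$. Hence the map
\[
r(t,i)=\begin{cases}(t,i)&\text{if }i\in D\text{ and }t\in F_i,\\(t,\infty)&\text{otherwise}\end{cases}
\]
is measurable. It is idempotent and splits across its range $Y$.

Suppose that it also splits across a compact Hausdorff space $K$ with its Baire $\sigma$-algebra. Then $Y\cong K$ in $\Stoch$. Isomorphisms in $\Stoch$ are $\{0,1\}$-valued \cite[Section~11]{Fritz}, so we get an isomorphism of $\sigma$-algebras $\Sigma_Y\cong\Sigma_K$.

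For countable $J\subseteq D$, let $\Sigma_J\subseteq\Sigma_Y$ be generated by the projection to $M$ and the sets $F_i\times\{i\}$ with $i\in J$. It is isomorphic to the $\sigma$-algebra of the standard Borel space $Y_J=M\sqcup\bigsqcup_{i\in J}F_i$. Call $J$ \emph{good} if $\Sigma_J$ corresponds to $\sigma(H_J)$ for some countable $H_J\subseteq C(K)$. By alternately enlarging $J$ and $H_J$, every countable subset of $D$ can be included in a good one. For good $J$, let $K_J$ be the compact metrizable image of $K$ in $\mathbb R^{H_J}$. Matching the atoms of the two $\sigma$-algebras gives a Borel isomorphism $\theta_J\colon Y_J\to K_J$.

Fix a good $J$. As $K_J$ has a countable base, there is $\gamma<\omega_1$ such that preimages of $F_\sigma$ sets under $\theta_J|_M$ have Borel rank at most $\gamma$. Let $J'\supseteq J$ be good, where we may assume $H_{J'}\supseteq H_J$. The isomorphisms $\theta_J$ and $\theta_{J'}$ identify the natural projection $Y_{J'}\to Y_J$ with the continuous projection $K_{J'}\to K_J$. For the latter map, the points with more than one preimage form a $\sigma$-compact set. For the former, they form the set $\bigcup_{i\in J'\setminus J}F_i\subseteq M$. This union therefore has rank at most $\gamma$, and so do its sections $G_i$. Varying $J'$ bounds the ranks of all but countably many $G_i$, a contradiction.
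\end{proof}

\section{Measurable idempotents that do not split}\label{sec:neg}

By Theorem~\ref{thm:crit}, an idempotent on a non-empty space cannot split if it has no ergodic measure. Our examples act on partially defined functions and fill in the missing values at random. We restrict the state space so that any countably many values can be filled in, while no total function is consistent with the restriction.

\subsection{Filling kernels}

Let $(L,\rho)$ be a standard Borel probability space and $I$ a set. Equip $\Omega=(L\sqcup\{*\})^I$ with the product $\sigma$-algebra. We identify its elements with partial functions from $I$ to $L$, where $*$ means ``undefined''. The \textbf{filling kernel} $k\colon\Omega\to\Omega$ is
\[
k_x=\bigotimes_{\xi\in I}k^0_{x(\xi)},\qquad\text{where }k^0_*=\rho\text{ and }k^0_t=\delta_t\text{ for }t\in L .
\]
It is measurable and idempotent, as one checks on cylinder sets.

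\begin{lemma}\label{lem:fill}
Let $X\subseteq\Omega$.
\begin{enumerate}
\item\label{f1} If $X$ is thick for $k_x$ whenever $x\in X$, then
\begin{equation}\label{eq:fill}
e(B\cap X|x)=k(B|x)\qquad(B\in\Sigma_\Omega,\ x\in X)
\end{equation}
defines an idempotent kernel on $X$ with the trace $\sigma$-algebra.
\item\label{f2} Let $e$ be an idempotent satisfying \eqref{eq:fill}, for any $\sigma$-algebra on $X$ that contains the trace $\sigma$-algebra. If $\mu$ is ergodic, then there is $t\in L^I$ with $\mu(\{x:x(\xi)=t(\xi)\})=1$ for every $\xi\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{f1} Thickness makes $e$ a well-defined kernel, and
\[
\int_Xe(B\cap X|y)\,e_x(dy)=\int_\Omega k(B|y)\,k_x(dy)=k(B|x).
\]

\ref{f2} The set $\{x:x(\xi)=*\}$ is null for every $e_y$, hence for $\mu$. For measurable $C\subseteq L$, put $A=\{x:x(\xi)\in C\}$. We have $e_y(A)=1_A(y)$ whenever $y(\xi)\ne*$. Ergodicity thus forces $\mu(A)\in\{0,1\}$. The law of $x(\xi)$ is therefore a $\{0,1\}$-valued measure on the standard Borel space $L$, and so it is a Dirac measure.
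\end{proof}

This already answers the question for $\Stoch$. Let $\T=\mathbb R/\mathbb Z$, with Lebesgue measure $\lambda$.

\begin{example}
Take $(L,\rho)=(\T,\lambda)$ and $|I|>\cont$. Let $X$ consist of the injective partial functions with countable domain.

To check thickness, let $x\in X$ and $k_x(B)>0$. The set $B$ depends only on a countable set $J$ of coordinates, which we may take to contain the domain of $x$. For $k_x$-almost all $y$, the restriction $y|_J$ is total on $J$ and injective. Choosing such a $y$ in $B$, we get $y|_J\in B\cap X$. So Lemma~\ref{lem:fill} gives an idempotent $e$ on $X$.

An ergodic measure would produce $t\colon I\to\T$ that agrees with some element of $X$ on any two given coordinates. Then $t$ would be injective, contradicting $|I|>\cont$. Hence $e$ does not split.
\end{example}

\subsection{A counterexample of minimal size}

To bring the number of coordinates down to $\aleph_1$, we express the restriction through non-measurable sets. Using thick sets to make a projective limit empty is an idea that goes back to Sparre Andersen and Jessen \cite{SAJ}. We need the classical fact that $[0,1]$, or equivalently $\T$, can be partitioned into $\cont$ Bernstein sets. Such sets meet every uncountable closed set and are therefore thick.

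\begin{lemma}\label{lem:thick}
For $0<\beta<\omega_1$, there are pairwise disjoint sets $S_\beta\subseteq\T$ and sets $Z_\beta\subseteq(S_\beta)^\beta$ such that $Z_\beta$ is thick in $(\T^\beta,\lambda^\beta)$ and $|Z_\beta|\le\non$.
\end{lemma}

\begin{proof}
Suppose first that $\non=\cont$. Take disjoint thick sets $S_\beta$ and put $Z_\beta=(S_\beta)^\beta$. The product of the trace measures is a probability measure on $Z_\beta$ whose image in $\T^\beta$ is $\lambda^\beta$. Hence $Z_\beta$ is thick.

Now suppose that $\non<\cont$. Let $N\subseteq\T$ be non-null of size $\non$. The set $N+\mathbb Q/\mathbb Z$ is thick, since the rational translates of a set of positive measure cover almost all of $\T$. Its image $Y_\beta$ under a measure-preserving Borel map $\T\to\T^\beta$ is thick as well. The coordinates of all elements of all $Y_\beta$ generate a subgroup $G\subseteq\T$ of size at most $\non$. This subgroup has $\cont$ cosets. Choose distinct cosets $S_\beta=G+s_\beta$, and let $Z_\beta$ be the translate of $Y_\beta$ by the constant sequence $s_\beta$.
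\end{proof}

\begin{theorem}\label{thm:counter}
There is a measurable space $X$ with $\non$ points, whose $\sigma$-algebra has $\aleph_1$ generators, and an idempotent kernel on $X$ without ergodic measures. This idempotent does not split.
\end{theorem}

\begin{proof}
Take $(L,\rho)=(\T,\lambda)$ and $I=\omega_1$. For $\alpha<\beta<\omega_1$, $x\in\T^\alpha$ and $z\in\T^\beta$, let $x\triangleright z\in\T^\beta$ agree with $x$ below $\alpha$ and with $z$ on $[\alpha,\beta)$. Let $X\subseteq\Omega$ be the smallest set that contains the empty function and satisfies
\[
x\in X\cap\T^\alpha,\quad\alpha<\beta<\omega_1,\quad z\in Z_\beta\qquad\Longrightarrow\qquad x\triangleright z\in X .
\]
Every element of $X$ is reached in finitely many steps. Thus $|X|\le\non$, and each $x\in X$ has the following properties:
\begin{enumerate}[label=(\alph*)]
\item\label{pa} For every $\xi$ in the domain of $x$, we have $x(\xi)\in S_\beta$ for some $\beta>\xi$.
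\item\label{pb} The range of $x$ meets only finitely many of the sets $S_\beta$.
\end{enumerate}
The trace $\sigma$-algebra on $X$ is generated by countably many sets for each coordinate, hence by $\aleph_1$ sets.

Let $x\in X\cap\T^\alpha$ and $k_x(B)>0$. Choose a countable $\beta>\alpha$ such that $B$ depends only on the coordinates below $\beta$. Then
\[
\lambda^\beta\bigl(\{z\in\T^\beta:x\triangleright z\in B\}\bigr)=k_x(B)>0 .
\]
Since $Z_\beta$ is thick, there is $z\in Z_\beta$ with $x\triangleright z\in B$, so $B$ meets $X$. Lemma~\ref{lem:fill}\ref{f1} now gives an idempotent $e$ on $X$.

Suppose that $\mu$ is ergodic, and take $t\in\T^{\omega_1}$ from Lemma~\ref{lem:fill}\ref{f2}. For every $\beta<\omega_1$, the set of $x\in X$ that agree with $t$ below $\beta$ has $\mu$-measure one. In particular, it is non-empty. By \ref{pa}, each $t(\xi)$ therefore lies in $S_{c(\xi)}$ for a unique $c(\xi)>\xi$. By \ref{pb}, the function $c$ takes only finitely many values below any $\beta<\omega_1$. But the sequence given by $\xi_0=0$ and $\xi_{n+1}=c(\xi_n)$ is strictly increasing. So $c$ takes infinitely many values below $\sup_n\xi_n<\omega_1$, a contradiction.

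Hence $e$ does not split, by Theorem~\ref{thm:crit}. Corollary~\ref{cor:small} shows that $|X|=\non$.
\end{proof}

This completes the proof of Theorem~\ref{A}. It also identifies the hypothesis of Theorem~\ref{Cthm} that $\Stoch$ lacks. For the representability assertion below, compare the treatment of sober measurable spaces in \cite{MP}.

\begin{corollary}\label{cor:eq}
$\Stoch$ is a.s.-compatibly representable and has a balanced idempotent that does not split. In particular, it does not satisfy the equalizer principle.
\end{corollary}

\begin{proof}
Deterministic kernels are the $\{0,1\}$-valued ones. Under a $\{0,1\}$-valued measure $m$ on $PX$, each map $\mu\mapsto\mu(A)$ is almost surely equal to its mean. Since measurable sets are countably determined, $m$ is the Dirac measure at its barycenter. Hence for every kernel $f$, the map $a\mapsto f_a$ induces the unique deterministic kernel $f^\sharp$ with $\samp\,f^\sharp=f$.

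The relation $f=_pg$ says that for every measurable $B$ and every $a$, the functions $f(B|\,\cdot\,)$ and $g(B|\,\cdot\,)$ agree $p_a$-almost everywhere \cite[Example~13.3]{Fritz}. Countable determination then gives $f^\sharp=_pg^\sharp$. Finally, all idempotents in $\Stoch$ are balanced \cite[Corollary~4.2.4]{FGLPS}, so Theorems~\ref{thm:counter} and~\ref{Cthm} finish the proof.
\end{proof}

\subsection{Transfer to the unit interval}

The next lemma moves counterexamples to the unit interval. We state it for both measurable and continuous kernels. Recall that a morphism $k$ in $\TopStoch$ is a kernel for the Borel $\sigma$-algebras with two properties. Each $k_x$ is $\tau$-smooth, meaning that it preserves suprema of directed families of open sets. Moreover, $x\mapsto k_x(U)$ is lower semicontinuous for every open $U$. Composition is the same as in $\Stoch$.

\begin{lemma}\label{lem:transfer}
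Suppose that a space $X$ with $|X|\le\cont$ carries an idempotent that does not split in $\Stoch$, respectively $\TopStoch$. Then so does $[0,1]$, equipped with the $\sigma$-algebra, respectively topology, generated by the usual one and a suitable map $\varphi\colon[0,1]\to X$.
\end{lemma}

\begin{proof}
Choose $\varphi$ such that all its fibers are thick. The space in the statement is isomorphic to the graph $\Gamma$ of $\varphi$, as a subspace of $[0,1]\times X$. Its measurable sets are the traces of sets $W$ in the product $\sigma$-algebra. In the topological case, this holds because $[0,1]$ is second countable.

Write $W^x=\{t:(t,x)\in W\}$. If $W$ misses $\Gamma$, then $W^x$ misses $\varphi^{-1}(x)$ and is null. So
\[
u(W\cap\Gamma|x)=\lambda(W^x)
\]
defines a kernel $u\colon X\to\Gamma$. Regarding $\varphi$ as the projection $\Gamma\to X$, we have $\varphi u=\id_X$.

In the topological case, the $u_x$-measure of a set depends only on its intersection with the second countable space $\varphi^{-1}(x)\times\{x\}$. This makes $u_x$ $\tau$-smooth. For open $W$, every compact subset of $W^x$ lies in $W^{x'}$ for all $x'$ near $x$. This gives lower semicontinuity.

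If $e$ is the given idempotent, then $e'=ue\varphi$ is an idempotent on $\Gamma$. Suppose that $e'=\iota\pi$ is a splitting. From $\iota=ue\varphi\iota$ we get $u\varphi\iota=\iota$. Hence $(\pi u)(\varphi\iota)=\id$ and $(\varphi\iota)(\pi u)=e$, so that $e$ splits, a contradiction.
\end{proof}

Together with Corollary~\ref{cor:small} and Theorem~\ref{thm:counter}, this gives the following.

\begin{corollary}
After adjoining countably many sets to the Borel $\sigma$-algebra of $[0,1]$, all idempotent kernels still split. After adjoining suitable $\aleph_1$ sets, they do not.
\end{corollary}

\section{Splitting of continuous idempotents}\label{sec:top}

It remains to determine how far the Tychonoff assumption in Corollary~\ref{cor:tych} can be relaxed. Write $P_\tau X$ for the space of $\tau$-smooth Borel probability measures on $X$. Its topology has the subbasic open sets $\{\mu:\mu(A)>c\}$ with $A$ open. A morphism $e\colon X\to X$ of $\TopStoch$ corresponds to the continuous map $e^\sharp\colon X\to P_\tau X$ given by $x\mapsto e_x$.

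\subsection{Regular spaces}

\begin{proposition}\label{prop:regular}
Every idempotent $e$ on a regular space $X$ splits in $\TopStoch$.
\end{proposition}

\begin{proof}
First, distinct $\mu,\nu\in P_\tau X$ have disjoint subbasic neighborhoods. Indeed, we may assume $\nu(A)<c<\mu(A)$ for some open $A$. By regularity and $\tau$-smoothness, there is an open $A'$ with $\overline{A'}\subseteq A$ and $\mu(A')>c$. The conditions $m(A')>c$ and $m(X\setminus\overline{A'})>1-c$ then separate $\mu$ from $\nu$.

Let $S$ be the closure of the union of the supports of all $e_x$. We claim that $e_z=e_y$ whenever $y\in S$ and $z$ lies in the support of $e_y$. Otherwise, choose disjoint open sets $U\ni e_y$ and $V=\{m:m(A)>c\}\ni e_z$. Then
\[
W=\bigl\{w\in X: e_w\in U\text{ and }e_w\bigl((e^\sharp)^{-1}(V)\bigr)>0\bigr\}
\]
is an open neighborhood of $y$. Since $y\in S$, we have $e_x(W)>0$ for some $x$. For $w\in W$ we have $e_w(A)\le c$, while $e_v(A)>c$ on a set of $v$ of positive $e_w$-measure. So $e_w$ is not ergodic at $A$ for any $w\in W$. This contradicts Lemma~\ref{lem:erg}\ref{it:count} and proves the claim.

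Let $T'=e^\sharp(S)\subseteq P_\tau X$, and define $\iota\colon T'\to X$ by $\iota_\mu=\mu$. Since $e_x(S)=1$ for all $x$, we may regard $e$ as a morphism $X\to S$. Let $\pi$ be its composite with the continuous map $e^\sharp\colon S\to T'$. Then $\iota\pi=ee=e$. For $\mu=e_y\in T'$ with $y\in S$, the measure $(\pi\iota)_\mu$ is the image of $e\mu=\mu$ under $e^\sharp$. By the claim, this image is $\delta_\mu$.
\end{proof}

\subsection{A Hausdorff counterexample}

We use a filling kernel once more. The extension of product measures to all Borel sets in the following proof adapts Kakutani's argument for the completion regularity of product measures \cite{Kakutani}.

\begin{theorem}\label{thm:top}
There is a topology on $[0,1]$, finer than the usual one, which carries an idempotent that does not split in $\TopStoch$.
\end{theorem}

\begin{proof}
Take $L=\N$, a probability measure $\rho$ that charges every point of $\N$, and $I=\omega_1$. Give $\N\sqcup\{*\}$ the cofinite topology and $\Omega$ the product topology. Let $X\subseteq\Omega$ be the subspace of partial functions with countable domain. It has $\cont$ points, so by Lemma~\ref{lem:transfer} it suffices to find an idempotent on $X$ that does not split.

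By a \emph{box} we mean a non-empty basic open set of $\Omega$. For $\beta<\omega_1$, let $r_\beta\colon\Omega\to X$ replace all coordinates from $\beta$ on by $*$. Only countably many boxes depend solely on coordinates below $\beta$, and the preimage of an open set under $r_\beta$ is a union of such boxes. Hence $r_\beta$ is measurable from the product $\sigma$-algebra to the Borel $\sigma$-algebra of $X$.

\emph{Step 1: open sets.} Fix $x\in X$ and a family $\mathcal B$ of boxes with union $U$. Among the countable unions of members of $\mathcal B$, choose one, $U_0$, of maximal $k_x$-measure. Then $k_x(B\setminus U_0)=0$ for all $B\in\mathcal B$. Let $\beta$ be so large that it contains the domain of $x$ and all coordinates on which $U_0$ depends. We claim that $r_\beta^{-1}(U)$ and $U_0$ differ by a $k_x$-null set.

Clearly $U_0\subseteq r_\beta^{-1}(U)$. Write each $B\in\mathcal B$ as $B'\cap B''$, where the box $B'$ constrains only coordinates below $\beta$ and the box $B''$ only the others. Under $k_x$, the latter coordinates have law $\rho$, so $k_x(B'')>0$. Independence gives
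\[
k_x(B'\setminus U_0)\,k_x(B'')=k_x(B\setminus U_0)=0,
\]
and hence $k_x(B'\setminus U_0)=0$. Since $r_\beta^{-1}(B)\subseteq B'$ and only countably many $B'$ occur, the claim follows.

\emph{Step 2: the kernel.} Consider the sets $A\subseteq X$ that are Borel and for which the class of $r_\beta^{-1}(A)$ modulo $k_x$-null sets is constant for all large $\beta$. They form a $\sigma$-algebra, as countable subsets of $\omega_1$ are bounded. By Step~1, this $\sigma$-algebra contains the open sets, hence all Borel sets. So
\[
e_x(A)=\text{the eventual value of }k_x\bigl(r_\beta^{-1}(A)\bigr)
\]
defines a Borel probability measure on $X$, which satisfies \eqref{eq:fill}. For $\mathcal B$ and $U$ as above, Step~1 gives
\begin{equation}\label{eq:sup}
e_x(U\cap X)=\sup\{k_x(V):V\text{ is a finite union of members of }\mathcal B\}.
\end{equation}
Given a directed family of open subsets of $X$, apply this to the boxes whose trace on $X$ lies in a member of the family. It follows that $e_x$ is $\tau$-smooth.

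If $V$ is an open set depending on a finite set $J$ of coordinates, then
\[
k_x(V)=\sum_{n\in\N^J}\rho^J(\{n\})\,1_V(g_n(x)),
\]
where $g_n$ replaces a $*$ in coordinate $\xi\in J$ by $n_\xi$. Each $g_n$ is continuous, because maps with finite fibers are continuous for the cofinite topology. So $x\mapsto k_x(V)$ is lower semicontinuous. By \eqref{eq:sup}, $e$ is a morphism of $\TopStoch$.

By \eqref{eq:fill} and $kk=k$, the $\tau$-smooth measures $(ee)_x$ and $e_x$ agree on traces of finite unions of boxes. They therefore agree on open sets, and hence on Borel sets. Thus $e$ is idempotent.

\emph{Step 3: there is no splitting.} By Lemma~\ref{lem:erg}\ref{it:iota}, a splitting in $\TopStoch$ would provide a $\tau$-smooth ergodic measure $\mu$. Take $t\in\N^{\omega_1}$ from Lemma~\ref{lem:fill}\ref{f2}. The sets $\{x\in X:x(\xi)\neq t(\xi)\}$ are open and $\mu$-null. They cover $X$, since every $x\in X$ has a coordinate equal to $*$. This contradicts $\tau$-smoothness.
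\end{proof}

A topology finer than the usual one is Hausdorff. Corollary~\ref{cor:tych}, Proposition~\ref{prop:regular} and Theorem~\ref{thm:top} therefore prove Theorem~\ref{B}.

\end{document}
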